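\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{alg}{Algorithm}

\newcommand{\cz}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\fnorm}[1]{\Vert#1\Vert_{\mathrm{F}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of Blind Recovery of Sparse Signals\\ from Subsampled Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
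Lee, Li, Junge, and Bresler showed that two spectrally flat signals, each sparse over a Gaussian dictionary, can be stably recovered from a near optimal number of samples of their convolution. They also showed that alternating minimization achieves this when the coefficient vectors are peaked. Their proof depends on a companion paper that bounds suprema of chaos processes by generic chaining and entropy estimates. We give a short, self-contained proof of both theorems. We clip the Fourier coefficients of the signals at level $\sqrt{\log n}$, which makes the measurement map Lipschitz. Gaussian concentration and a union bound over a net then control both the clipped measurements and the clipping error. The proof also reduces the factor $\log^5 n$ in the sample complexity to at most $\log^2 n$, and it allows any peakedness constant.
\end{abstract}

\section{Introduction}

In subsampled blind deconvolution one observes $m$ entries of the convolution of two unknown signals of length $n$ and seeks both signals. This requires a model for the signals. Ahmed, Recht, and Romberg \cite{ARR} treated fully sampled data and signals in known subspaces. They lifted the problem to the recovery of a rank-1 matrix and introduced a condition of spectral flatness.

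Lee, Li, Junge, and Bresler \cite{LLJB} allowed unknown supports and an arbitrary fixed sampling set. Their signals have sparsity levels $s_1,s_2$ over independent Gaussian dictionaries, and spectral flatness levels $\mu_1,\mu_2$. They proved that $O((\mu_1s_2+\mu_2s_1)\log^5 n)$ samples determine all such pairs stably. For peaked coefficient vectors, they proved the same guarantee for a variant of sparse power factorization (SPF) \cite{LWB}.

The main difficulty in that proof lies in three properties resembling the restricted isometry property (RIP), established by Lee and Junge \cite{LJ}. They extend the chaos bound of Krahmer, Mendelson, and Rauhut \cite{KMR} to bilinear forms, estimate the resulting $\gamma_2$ functionals through entropy numbers, and impose orthogonality to avoid a chaos of order four. The analysis of the algorithm further uses Wedin's perturbation theorem, a guarantee for hard thresholding pursuit (HTP) \cite{Fou}, and several lemmas from \cite{LWB}.

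We know of no other proof of these theorems. Li, Ling, Strohmer, and Wei \cite{LLSW} proved a local RIP under flatness, for known subspaces and full sampling. The preprint of Ahmed, Krahmer, and Romberg \cite{AKR} studies full sampling by chaining; see Remark~\ref{rem:flat}. Flinth, Roth, and Wunder \cite{FRW} need neither flatness nor peakedness in a related model, at a sample complexity proportional to $s_1s_2$.

Our proof starts from the fact that, in the Fourier domain, the measurements are a fixed projection of the entrywise product of two Gaussian vectors. If we clip the entries of both vectors at level $\sqrt{\log n}$, the product becomes a Lipschitz function and concentrates well enough for a union bound. The norm of the part removed from each vector is also a Lipschitz function, and its square is $O(s\log n)$ uniformly over $s$-sparse unit coefficient vectors. Flatness of either signal prevents the two removed parts from amplifying each other. This gives one inner product estimate that covers all three RIP-like properties, and the recovery guarantees follow from it by direct computation. The only results we quote are the Gaussian concentration inequality and the volume bound for nets. Table~\ref{tab:comparison} compares the two proofs.

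\begin{table}[ht]
\centering
\begin{tabular}{c|c|c}
 & Order of \#measurements & Probabilistic tools \\ \hline\hline
\cite{LLJB,LJ} & $(\mu_1s_2+\mu_2s_1)\log^5 n$ & chaos bounds, chaining, entropy \\ \hline
This paper & $(\mu_1s_2+\mu_2s_1)\log n+(s_1+s_2)\log^2 n$ & Gaussian concentration, nets \\ \hline
\end{tabular}
\caption{Two proofs of the guarantees for subsampled blind deconvolution.}
\label{tab:comparison}
\end{table}

Several ingredients are borrowed. Combining concentration with a net is the standard route to the RIP \cite{BDDW}. Truncation, and the splitting of a random vector into a bounded part and a peaky part, are familiar devices in high-dimensional probability (see, e.g., \cite{ALPT}). Polarization is also used in \cite{LJ}. The orthogonal splitting of the error and the recursion for the angles come from \cite{LLJB,LWB}, and our estimate for HTP is a version of Foucart's argument \cite{Fou}. Geppert, Krahmer, and St\"oger \cite{GKS} earlier allowed an arbitrary peakedness constant for SPF with unstructured Gaussian measurements. Our contribution is the clipping proof of Theorem~\ref{thm:rap} and the shorter analysis of the algorithm that it permits.

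Sections~\ref{sec:problem} and \ref{sec:algorithm} recall the model and the algorithm. Section~\ref{sec:main} states the theorems and reduces them to one probabilistic estimate and three deterministic propositions. These are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:concl} concludes.

\section{Problem Statement}
\label{sec:problem}

\subsection{Notation}

Let $n\ge2$. We write $\norm{\cdot}$ for the Euclidean norm, $\fnorm{\cdot}$ for the Frobenius norm, and $\norm{\cdot}_0$ for the number of nonzero entries. Inner products are $\ip{x}{y}=x^*y$ and $\ip{X}{Y}=\mathrm{tr}(X^*Y)$, so $\ip{pq^\top}{uv^\top}=\ip{p}{u}\ip{q}{v}$. The unitary DFT matrix is $F$, circular convolution is $\circledast$, and the entrywise product is $\odot$. The set of $s$-sparse vectors in $\cz^n$ is $\Gamma_s$, and $\Pi_J$ is the projection onto the coordinates in $J$.

We fix an arbitrary $\beta\in\mathbb{N}$. The constants $C$ and $C_0$, and those implicit in $\lesssim$, depend only on $\beta$.

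\subsection{Measurement model}

Let $\Phi,\Psi\in\cz^{n\times n}$ be independent matrices with i.i.d.\ $CN(0,1/n)$ entries. Let $S_\Omega$ restrict a vector to a fixed set $\Omega$ of $m\le n$ coordinates. The data are $b=\A(X)+z$, where $X=uv^\top$, the noise $z\in\cz^m$ is arbitrary, and $\A$ is the linear map determined by
\[
\A(uv^\top)=\sqrt{n/m}\;S_\Omega(\Phi u\circledast\Psi v).
\]
Put $G=\sqrt n\,F\Phi$, $H=\sqrt n\,F\Psi$, and $Q=S_\Omega F^*$. Since $F(x\circledast y)=\sqrt n\,Fx\odot Fy$, we have
\begin{equation}
\label{eq:fourier}
\A(uv^\top)=m^{-1/2}\,Q(Gu\odot Hv).
\end{equation}
The $n\times 2n$ matrix $W=[G\ H]$ has i.i.d.\ $CN(0,1)$ entries, and $Q$ has $m$ orthonormal rows.

For $X\ne0$, an estimate $\widehat X$ is called a stable reconstruction if
\begin{equation}
\label{eq:success}
\frac{\fnorm{\widehat X-X}}{\fnorm{X}}\le C'\nu,
\qquad\text{where}\quad \nu:=\frac{\norm{z}}{\norm{\A(X)}}
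\end{equation}
and $C'$ is an absolute constant.

\subsection{Priors on signals}

For $\mu\ge1$, the signals of spectral flatness at most $\mu$ form the closed cone
\[
\C_\mu=\{x\in\cz^n:\ n\norm{Fx}_\infty^2\le\mu\norm{x}^2\}.
\]
Thus $\Phi u\in\C_\mu$ if and only if $\norm{Gu}_\infty\le\sqrt\mu\,\norm{\Phi u}$. Given integers $s_1,s_2\ge1$ and levels $\mu_1,\mu_2\ge1$, the signal model is
\[
\calU=\Gamma_{s_1}\cap\Phi^{-1}\C_{\mu_1},\qquad
\calV=\Gamma_{s_2}\cap\Psi^{-1}\C_{\mu_2},\qquad
\calM=\{uv^\top:\ u\in\calU,\ v\in\calV\}.
\]
For $c\in(0,1]$, the peaked matrices are
\[
\calT_c=\{uv^\top:\ \norm{u}_\infty\ge c\norm{u},\ \norm{v}_\infty\ge c\norm{v}\}.
\]

\section{Blind Deconvolution by Alternating Minimization}
\label{sec:algorithm}

We restate Algorithms 1--3 of \cite{LLJB}. Ties are broken by any fixed rule, and $\Psi_J$ denotes the submatrix of $\Psi$ with columns in $J$.

\begin{alg}[initialization]
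\label{alg:init}
Let $M=\A^*(b)$. At level $s$, let $\zeta_i$ be the Euclidean norm of the $s$ entries of largest modulus in row $i$ of $M$. Let $J_1$ index the $s_1$ largest $\zeta_i$, and let $J_2$ index the $s$ columns of $\Pi_{J_1}M$ of largest norm. The level \emph{passes} if
\begin{equation}
\label{eq:test}
\sqrt{s}\,\norm{F\Psi_{J_2}}_{1\to\infty}\le\sqrt{\mu_2/n}\;\sigma_{\min}(F\Psi_{J_2}).
\end{equation}
Let $s_0$ be the largest $s\le s_2$ such that the levels $1,\dots,s$ all pass, or $s_0=1$ if there is none. With the sets of level $s_0$, compute a best rank-1 approximation $\sigma p_0v_0^\top$ of $\Pi_{J_1}M\Pi_{J_2}$, where $\sigma\ge0$ and $\norm{p_0}=\norm{v_0}=1$. Return $v_0$.
\end{alg}

\begin{alg}[alternating minimization]
\label{alg:altmin}
Take $v_0$ from Algorithm~\ref{alg:init}. For $t=1,2,\dots$, perform two half-steps.
\begin{enumerate}
\item Normalize $v_{t-1}$. Compute $\tilde u_t=\mathrm{HTP}(B,b,s_1)$ with $Bp=\A(pv_{t-1}^\top)$. Let $u_t$ minimize $\norm{\Phi(p-\tilde u_t)}$ over $p\in\calU$.
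\item Normalize $u_t$. Compute $\tilde v_t=\mathrm{HTP}(B,b,s_2)$ with $Bq=\A(u_tq^\top)$. Let $v_t$ minimize $\norm{\Psi(q-\tilde v_t)}$ over $q\in\calV$.
\end{enumerate}
The estimate after step $t$ is $X_t=u_tv_t^\top$.
\end{alg}

\begin{alg}[$\mathrm{HTP}(B,b,s)$]
\label{alg:htp}
Start at $p=0$ and repeat the following update. Let $J$ be the support of a best $s$-sparse approximation of $g(p):=p+B^*(b-Bp)$. Replace $p$ by a minimizer $p^+$ of $\norm{b-Bp^+}$ among vectors supported on $J$.
\end{alg}

As in \cite[Theorem~4.2]{LLJB}, the projections onto $\calU$ and $\calV$ are exact. We do not address the cost of computing them.

\section{Main Results}
\label{sec:main}

The sample complexity is expressed through
\[
D:=(\mu_1+\log n)s_2+(\mu_2+\log n)s_1 .
\]
The first theorem concerns least squares over the model.

\begin{theorem}
\label{thm:stability}
There is a constant $C$ such that, if $m\ge CD\log n$, the following holds with probability at least $1-n^{-\beta}$. For all nonzero $X\in\calM$ and all $z\in\cz^m$, the function $Y\mapsto\norm{b-\A(Y)}$ attains its minimum over $\calM$, and every minimizer satisfies \eqref{eq:success} with $C'=4$.
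\end{theorem}

The second theorem concerns the algorithm.

\begin{theorem}
\label{thm:altmin}
There is a constant $C$ with the following property. Let $c\in(0,1]$, $\mu_2\ge C\log n$, and $m\ge Cc^{-4}D\log n$. Suppose that every call to HTP makes at least $k\ge\log_2(100/c^2)$ updates. Then, with probability at least $1-n^{-\beta}$, for all nonzero $X\in\calM\cap\calT_c$ and all $z$ with $\nu\le c^2/2000$, the iterates of Algorithm~\ref{alg:altmin} satisfy
\begin{equation}
\label{eq:rate}
\frac{\fnorm{X_t-X}}{\fnorm{X}}\le 600\,\nu+5\cdot4^{-t}+36\cdot2^{-k},\qquad t\ge1 .
\end{equation}
\end{theorem}

Since $\mu_1,\mu_2\ge1$, we have $D\log n\lesssim(\mu_1s_2+\mu_2s_1)\log^2n$. Hence these statements contain Theorems~4.1 and 4.2 of \cite{LLJB}. The analysis there takes $c=0.78$ and runs HTP to convergence, which removes the last term of \eqref{eq:rate}. If $z\ne0$, then \eqref{eq:success} holds after $O(\log(1/\nu))$ inner and outer iterations. If $z=0$, recovery is exact in the limit, with linear convergence, as in \cite{LLJB}. We have not optimized the numerical constants.

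\subsection{A single RIP-like property}

Let $\bar\mu_i=\mu_i+C_0\log n$, with $C_0$ as in the next theorem. We work with the sparse rank-1 matrices that have \emph{at least one} flat factor:
\[
\calR:=\{uv^\top:\ u\in\Gamma_{2s_1},\ v\in\Gamma_{2s_2},\ \text{and}\ (\Phi u\in\C_{\bar\mu_1}\ \text{or}\ \Psi v\in\C_{\bar\mu_2})\}.
\]

\begin{theorem}
\label{thm:rap}
There are constants $C_0$ and $C$ such that, if $\delta\in(0,1)$ and $m\ge C\delta^{-2}D\log n$, the following hold with probability at least $1-n^{-\beta}$.
\begin{description}
\item[(A1)] $\frac12\norm{u}\le\norm{\Phi u}\le\frac32\norm{u}$ for all $u\in\Gamma_{2s_1}$, and likewise for $\Psi$ on $\Gamma_{2s_2}$.
\item[(A2)] Every column of $\Phi$ and of $\Psi$ belongs to $\C_{C_0\log n}$.
\item[(A3)] $|\ip{\A(Y)}{\A(Y')}-\ip{Y}{Y'}|\le\delta\fnorm{Y}\fnorm{Y'}$ for all $Y,Y'\in\calR$.
\end{description}
\end{theorem}

In (A3), the matrices $Y$ and $Y'$ may be flat on opposite sides and need not be orthogonal. So (A3) covers the two angle-preserving properties and the orthogonality property used in \cite{LLJB}. (The results of \cite{LJ} also apply to approximately sparse vectors, which the recovery theorems do not need.) We will often use the following consequence of (A3):
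\begin{equation}
\label{eq:noise}
|\ip{\A(Y)}{z}|\le2\fnorm{Y}\norm{z},\qquad Y\in\calR .
\end{equation}

\begin{rem}
\label{rem:flat}
Flatness cannot be dropped from (A3). Take $m=n$. Let $u$ and $v$ be the unit vectors proportional to the conjugates of the first rows of $G$ and $H$, restricted to the first $s_1$ and $s_2$ coordinates. By \eqref{eq:fourier},
\[
\norm{\A(uv^\top)}^2\ge\frac1n\Big(\sum_{j\le s_1}|G_{1j}|^2\Big)\Big(\sum_{j\le s_2}|H_{1j}|^2\Big).
\]
For $s_1=s_2=\lceil n^{2/3}\rceil$, the right side is of order $n^{1/3}$ with probability tending to one. In particular, the upper isometry bound for all sparse rank-1 matrices stated in \cite[Theorem~2]{AKR} cannot hold in this range.
\end{rem}

\subsection{Identifiability}

\begin{prop}
\label{prop:stability}
If (A3) holds, then $\norm{\A(X-\widehat X)}^2\ge(1-2\delta)\fnorm{X-\widehat X}^2$ for all $X,\widehat X\in\calM$.
\end{prop}

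\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Apply Theorem~\ref{thm:rap} with $\delta=1/4$. A minimizer $\widehat X$ exists because $\calM$ is closed and $\norm{\A(Y)}\ge\frac12\fnorm{Y}$ on $\calM$. Since $\norm{b-\A(\widehat X)}\le\norm{z}$, we have $\norm{\A(X-\widehat X)}\le2\norm{z}$. Proposition~\ref{prop:stability} and (A3) now give
\[
\fnorm{X-\widehat X}\le2\sqrt2\,\norm{z}=2\sqrt2\,\nu\norm{\A(X)}\le\sqrt{10}\,\nu\fnorm{X}. \qedhere
\]
\end{proof}

\subsection{Guarantee for alternating minimization}

The next two propositions are deterministic. Both assume that $X=uv^\top$ with unit vectors $u\in\calU$ and $v\in\calV$, and that
\begin{equation}
\label{eq:setup}
\text{(A1)--(A3) hold with }\delta=c^2/200,\qquad \norm{z}\le c^2/1600,\qquad 2^k\ge100/c^2 .
\end{equation}

\begin{prop}
\label{prop:conv}
If $v_0\in\calV$ is a unit vector with $|\ip{v_0}{v}|\ge c^2/2$, then for all $t\ge1$,
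\[
\fnorm{X_t-X}\le576\norm{z}+5\cdot4^{-t}+36\cdot2^{-k}.
\]
\end{prop}

\begin{prop}
\label{prop:init}
If $\mu_2\ge C_0\log n$ and $\norm{u}_\infty,\norm{v}_\infty\ge c$, then the output of Algorithm~\ref{alg:init} satisfies $v_0\in\calV$ and $|\ip{v_0}{v}|\ge c^2/2$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:altmin}]
Apply Theorem~\ref{thm:rap} with $\delta=c^2/200$. Multiplying $b$ by a positive number multiplies each $X_t$ by the same number, so we may assume $\norm{u}=\norm{v}=1$. Then $\norm{z}\le\sqrt{1+\delta}\,\nu\le1.01\,\nu$, and \eqref{eq:setup} holds. Propositions~\ref{prop:init} and \ref{prop:conv} yield \eqref{eq:rate}.
\end{proof}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:rap}}

We use two textbook facts. First, a Euclidean ball of radius $R$ in $\cz^d$ contains an $\epsilon$-net of at most $(1+2R/\epsilon)^{2d}$ points \cite[Corollary~4.2.13]{Ver}. Second, if $h$ is a real $\lambda$-Lipschitz function of i.i.d.\ $CN(0,1)$ variables, then $\mathbb{P}(|h-\E h|>\lambda t)\le2e^{-t^2}$ for all $t>0$ \cite[Theorem~5.6]{BLM}.

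Write $\norm{h}_{L^2}=(\E|h|^2)^{1/2}$. Integrating the tail bound gives $\mathrm{Var}\,h\le2\lambda^2$. If $h\ge0$, it follows that $0\le\norm{h}_{L^2}-\E h\le\sqrt2\,\lambda$, and therefore
\begin{equation}
\label{eq:gauss}
\mathbb{P}\big(|h-\norm{h}_{L^2}|>\lambda(t+2)\big)\le2e^{-t^2}.
\end{equation}
The next lemma makes this bound uniform over sparse inputs.

\begin{lemma}
\label{lem:uniform}
Let $r\le4$, and let $f:\cz^{n\times r}\to[0,\infty)$ be $\lambda$-Lipschitz in the Frobenius norm. For fixed $Z\in\cz^{2n\times r}$ put $\bar f(Z)=\norm{f(WZ)}_{L^2}$. With probability at least $1-n^{-\beta}/3$,
\[
|f(WZ)-\bar f(Z)|\lesssim\lambda\sqrt{\norm{Z}_0\log n}\qquad\text{for all $Z$ with }0<\fnorm{Z}\le2 .
\]
\end{lemma}

\begin{proof}
For each $d\ge1$, the set $\{Z:\fnorm{Z}\le2,\ \norm{Z}_0\le d\}$ contains a $(1/n)$-net $N_d$ of size at most $(8n)^d(1+4n)^{2d}\le n^{11d}$. Put $t_d=\sqrt{(\beta+16)d\log n}$. For $Z'\in N_d$, the function $W\mapsto f(WZ')$ is $2\lambda$-Lipschitz. The function $\fnorm{W}$ is $1$-Lipschitz, with $L^2$ norm $\sqrt2\,n$. By \eqref{eq:gauss}, outside an event of probability at most
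\[
2\sum_{d\ge1}n^{-(\beta+5)d}+2n^{-\beta-16}\le n^{-\beta}/3,
\]
we have $|f(WZ')-\bar f(Z')|\le2\lambda(t_d+2)$ for all $d$ and all $Z'\in N_d$, and also $\fnorm{W}\le\sqrt2\,n+t_1+2\lesssim n$.

Given $Z$, take $d=\norm{Z}_0$ and $Z'\in N_d$ within distance $1/n$ of $Z$. For every value of $W$ we have $|f(WZ)-f(WZ')|\le\lambda\fnorm{W}/n$. On the good event this is $\lesssim\lambda$. Taking $L^2$ norms in the same inequality gives $|\bar f(Z)-\bar f(Z')|\le\sqrt2\,\lambda$. The triangle inequality completes the proof.
\end{proof}

Let $L=\sqrt{\log n}$. Let $\tau$ be the nearest point map from $\cz$ onto the disc $\{|a|\le L\}$, applied to vectors entrywise. It is odd and $1$-Lipschitz. If $a\sim CN(0,1)$, then $|a|^2$ is a standard exponential variable, so
\begin{equation}
\label{eq:tail}
\E|a-\tau(a)|^2=\E(|a|-L)_+^2\le\E(|a|^2-L^2)_+=e^{-L^2}=1/n .
\end{equation}
We apply Lemma~\ref{lem:uniform} to three functions and work on the intersection of the three events.

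\medskip\noindent\emph{Step 1: the dictionaries.}
Take $f(x)=\norm{x}$ and $f(x)=\norm{x-\tau(x)}$. Both are $1$-Lipschitz, the second because it is the distance to the set $\{\norm{x}_\infty\le L\}$. For a fixed unit vector $u$, the entries of $Gu$ are i.i.d.\ $CN(0,1)$. Hence the $L^2$ norm of $f(Gu)$ is $\sqrt n$ in the first case and, by \eqref{eq:tail}, at most $1$ in the second. The lemma gives, for all unit vectors $u$,
\begin{equation}
\label{eq:peaks}
\big|\norm{Gu}-\sqrt n\big|\lesssim\sqrt{\norm{u}_0\log n},\qquad
\norm{Gu-\tau(Gu)}\lesssim\sqrt{\norm{u}_0\log n},
\end{equation}
and the same bounds for $H$. Since $n\ge m\ge CD\log n$, the first bound gives (A1) when $C$ is large. The second gives $\norm{Ge_j}_\infty\le L+\norm{Ge_j-\tau(Ge_j)}\lesssim\sqrt{\log n}$, and likewise for $H$. Together with (A1), this gives (A2) and fixes $C_0$.

\medskip\noindent\emph{Step 2: the clipped measurements.}
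Take
\[
f(x,y,x',y')=m^{-1/2}\norm{Q\big(\tau(x)\odot\tau(y)+\tau(x')\odot\tau(y')\big)}.
\]
This function is $(L/\sqrt m)$-Lipschitz in each of its four arguments, hence $(2L/\sqrt m)$-Lipschitz jointly. Fix unit vectors $u,v,u',v'$, and put $Y=uv^\top$ and $Y'=u'v'^\top$. Evaluate $f$ at $(x,y,x',y')=(Gu,Hv,Gu',Hv')$. This has the form $WZ$ with $\fnorm{Z}=2$.

The entries of $\xi=\tau(x)\odot\tau(y)+\tau(x')\odot\tau(y')$ are i.i.d., because the $i$th depends only on row $i$ of $W$. They have mean zero, because replacing $G$ by $-G$ changes their sign. Thus
\[
\E f^2=m^{-1}\fnorm{Q}^2\,\E|\xi_1|^2=\E|\xi_1|^2 .
\]
Without clipping, the first entry would be $x_1y_1+x_1'y_1'=\sum_{i,j}G_{1i}(Y+Y')_{ij}H_{1j}$, whose $L^2$ norm is $\fnorm{Y+Y'}$. To compare the two, we use the identity
\begin{equation}
\label{eq:split}
x\odot y-\tau(x)\odot\tau(y)=x\odot(y-\tau(y))+(x-\tau(x))\odot\tau(y).
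\end{equation}
By \eqref{eq:tail} and the independence of $x$ and $y$, each entry of \eqref{eq:split} has $L^2$ norm at most $2/\sqrt n$. The same holds for $x',y'$. So $\norm{f}_{L^2}$ is within $4/\sqrt n$ of $\fnorm{Y+Y'}$. The lemma now gives, for all unit $u,u'\in\Gamma_{2s_1}$ and $v,v'\in\Gamma_{2s_2}$,
\begin{equation}
\label{eq:clipped}
\big|f(Gu,Hv,Gu',Hv')-\fnorm{Y+Y'}\big|
\lesssim L\sqrt{\frac{(s_1+s_2)\log n}{m}}+\frac1{\sqrt n}
\lesssim\sqrt{\frac{D\log n}{m}} .
\end{equation}

\medskip\noindent\emph{Step 3: removing the clipping.}
Let $uv^\top\in\calR$ have unit factors, and put $x=Gu$ and $y=Hv$. By symmetry, suppose that $\Phi u\in\C_{\bar\mu_1}$. Then $\norm{x}_\infty\le\frac32\sqrt{\bar\mu_1}$ by (A1). From \eqref{eq:split} and \eqref{eq:peaks},
\begin{align*}
\norm{x\odot y-\tau(x)\odot\tau(y)}
&\le\norm{x}_\infty\norm{y-\tau(y)}+L\norm{x-\tau(x)}\\
&\lesssim\sqrt{\bar\mu_1s_2\log n}+L\sqrt{s_1\log n}\ \lesssim\ \sqrt{D\log n}.
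\end{align*}
Now let $Y,Y'\in\calR$ have unit norm, and apply this bound to each of them. Since $Q$ is a contraction, \eqref{eq:fourier} and \eqref{eq:clipped} give
\[
\big|\norm{\A(Y+Y')}-\fnorm{Y+Y'}\big|\lesssim\sqrt{D\log n/m}.
\]
For large $C$ the left side is at most $\delta/5$. As $\fnorm{Y+Y'}\le2$, the squares of the two norms differ by at most $\delta$. The set $\calR$ is closed under complex scaling, so (A3) follows from the polarization identity
\[
\ip{Y}{Y'}=\frac14\sum_{\theta^4=1}\bar\theta\,\fnorm{Y+\theta Y'}^2
\]
and its counterpart for $\A(Y)$ and $\A(Y')$. \qed

\subsection{Proof of Proposition~\ref{prop:stability}}

The case $\widehat X=0$ is immediate from (A3). Otherwise write $X=uv^\top$ and $\widehat X=pq^\top$ with $u,p\in\calU$, $v,q\in\calV$, and $\norm{q}=1$. Put $\alpha=\ip{q}{v}$ and $r=v-\alpha q$, so that $r\perp q$ and $r\in\Gamma_{2s_2}$. Then
\begin{equation}
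\label{eq:decomp}
uv^\top-pq^\top=(\alpha u-p)q^\top+ur^\top .
\end{equation}
The two terms $Y_1,Y_2$ on the right are orthogonal. Both lie in $\calR$, the first because $q\in\calV$ and the second because $u\in\calU$. Expanding the square and using (A3),
\[
\norm{\A(Y_1+Y_2)}^2\ge\fnorm{Y_1+Y_2}^2-\delta(\fnorm{Y_1}+\fnorm{Y_2})^2\ge(1-2\delta)\fnorm{Y_1+Y_2}^2. \tag*{\qed}
\]

\subsection{Proof of Proposition~\ref{prop:conv}}

Put $\varepsilon=96\norm{z}+6\cdot2^{-k}$. By \eqref{eq:setup}, $\varepsilon\le c^2/8$. We first analyze one half-step.

\begin{lemma}
\label{lem:half}
Let $q\in\calV$ be a unit vector, and put $\alpha=\ip{q}{v}$ and $d=\sqrt{1-|\alpha|^2}$. The first half-step of Algorithm~\ref{alg:altmin}, started from $q$, returns $\hat u\in\calU$ with
\[
\norm{\hat u-\alpha u}\le c^2d/4+\varepsilon .
\]
The same holds for the second half-step, with the roles of the two factors exchanged.
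\end{lemma}

\begin{proof}
The assumptions are symmetric in the two factors, so we treat the first half-step. Put $w=\alpha u$, $r=v-\alpha q$, and $Bp=\A(pq^\top)$. Note that $\norm{r}=d$. For $p\in\Gamma_{s_1}$ and a unit vector $h\in\Gamma_{2s_1}$, identity \eqref{eq:decomp} gives
\[
\ip{h}{g(p)-w}=\big[\ip{Bh}{B(w-p)}-\ip{h}{w-p}\big]+\ip{Bh}{\A(ur^\top)}+\ip{Bh}{z}.
\]
The matrices $hq^\top$, $(w-p)q^\top$, and $ur^\top$ lie in $\calR$, and the first is orthogonal to the last. By (A3) and \eqref{eq:noise}, every index set $K$ with $|K|\le2s_1$ therefore satisfies
\begin{equation}
\label{eq:grad}
\norm{\Pi_K(g(p)-w)}\le\delta\norm{p-w}+\eta,\qquad\text{where }\eta:=\delta d+2\norm{z}.
\end{equation}

Consider an HTP update $p\mapsto p^+$ with selected set $J$, and let $K=J\cup\mathrm{supp}(w)$. The vector $\Pi_Jg(p)$ is a best $s_1$-sparse approximation of $\Pi_Kg(p)$, and $w$ is a competitor. Hence
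\[
\norm{w-\Pi_Jw}\le\norm{w-\Pi_Jg(p)}\le2\norm{\Pi_K(g(p)-w)}.
\]
The normal equations say that $p^+=\Pi_Jg(p^+)$. Applying \eqref{eq:grad} to $p^+$ and to $p$, we get
\[
\norm{p^+-w}\le\norm{\Pi_J(g(p^+)-w)}+\norm{w-\Pi_Jw}\le\delta\norm{p^+-w}+2\delta\norm{p-w}+3\eta .
\]
Since $\delta\le1/5$, this gives $\norm{p^+-w}\le\frac12\norm{p-w}+4\eta$. As $\norm{w}\le1$, the output $\tilde u$ of HTP satisfies $\norm{\tilde u-w}\le2^{-k}+8\eta$.

Finally, $w\in\calU$, so the projection $\hat u$ satisfies $\norm{\Phi(\hat u-w)}\le2\norm{\Phi(\tilde u-w)}$. By (A1),
\[
\norm{\hat u-w}\le6\norm{\tilde u-w}\le48\delta d+\varepsilon\le c^2d/4+\varepsilon. \qedhere
\]
\end{proof}

Let $d_{2t}$ be the distance from $v$ to the span of $v_t$, and let $d_{2t-1}$ be the distance from $u$ to the span of $u_t$. In Lemma~\ref{lem:half}, the distance from $u$ to the span of $\hat u$ is at most $\norm{\hat u-\alpha u}/|\alpha|$. Thus
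\[
d_{j+1}\le\frac{c^2d_j/4+\varepsilon}{(1-d_j^2)^{1/2}} .
\]
If the denominator is at least $c^2/2$, as it is for $j=0$, then $d_{j+1}\le\frac12+\frac14$. The new iterate is then nonzero, and the next denominator is at least $\frac12\ge c^2/2$. By induction, $d_1\le3/4$ and $d_{j+1}\le d_j/2+2\varepsilon$ for all $j\ge1$. It follows that $d_j\le2^{1-j}+4\varepsilon$.

With $u_t$ normalized and $\alpha=\ip{u_t}{u}$, we have $X_t-X=u_t(v_t-\alpha v)^\top-(u-\alpha u_t)v^\top$. Applying Lemma~\ref{lem:half} once more,
\[
\fnorm{X_t-X}\le\tfrac54d_{2t-1}+\varepsilon\le5\cdot4^{-t}+6\varepsilon. \tag*{\qed}
\]

\subsection{Proof of Proposition~\ref{prop:init}}

Put $\rho=\delta+2\norm{z}$, so that $\rho\le c^2/8$. By (A3) and \eqref{eq:noise}, the matrix $M=\A^*(b)$ satisfies
\begin{equation}
\label{eq:proxy}
|\ip{Y}{M-uv^\top}|\le\rho\fnorm{Y},\qquad Y\in\calR .
\end{equation}

For $s=1$, test \eqref{eq:test} asks that one column of $\Psi$ belong to $\C_{\mu_2}$, which holds by (A2). So the final level $s_0$ passes. Let $J_1,J_2$ and $\zeta_i$ refer to this level. Every $q$ supported on $J_2$ then satisfies
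\[
\norm{F\Psi q}_\infty\le\norm{F\Psi_{J_2}}_{1\to\infty}\sqrt{s_0}\,\norm{q}\le\sqrt{\mu_2/n}\,\norm{\Psi q},
\]
and so belongs to $\calV$.

By (A2), $e_iq^\top\in\calR$ for every $i$ and every $q\in\Gamma_{s_2}$. Thus \eqref{eq:proxy} shows that any $s_0$ entries in a row of $M-uv^\top$ have Euclidean norm at most $\rho$. With $a=\max_{|T|=s_0}\norm{\Pi_Tv}\ge c$, it follows that $\big|\zeta_i-a|u_i|\big|\le\rho$ for all $i$. The set $J_1$ contains an index $i$ that maximizes $\zeta_i$. For this index $a|u_i|\ge a\norm{u}_\infty-2\rho$, so $|u_i|\ge c-2\rho/c$. Choose $j$ with $|v_j|\ge c$. Then
\[
|M_{ij}|\ge c|u_i|-\rho\ge c^2-3\rho .
\]
The set $J_2$ contains a column of $\Pi_{J_1}M$ of largest norm. Hence the top singular value $\sigma$ of $\Pi_{J_1}M\Pi_{J_2}$ is at least $c^2-3\rho>0$.

The vectors $p_0$ and $v_0$ are therefore supported on $J_1$ and $J_2$. In particular, $v_0\in\calV$ and $p_0v_0^\top\in\calR$. By \eqref{eq:proxy},
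\[
c^2-3\rho\le\sigma=\ip{p_0v_0^\top}{M}\le|\ip{p_0}{u}\ip{v_0}{v}|+\rho\le|\ip{v_0}{v}|+\rho .
\]
So $|\ip{v_0}{v}|\ge c^2-4\rho\ge c^2/2$. \qed

\section{Conclusion}
\label{sec:concl}

Both recovery theorems of \cite{LLJB} follow from Gaussian concentration once the Fourier coefficients are clipped. In the probabilistic argument, flatness of the signals enters only in the bound on the clipping error, and the subsampling enters only through the orthonormality of the rows of $Q$. In the regime $\mu_1,\mu_2=O(\log n)$, the number of samples required falls from $O((s_1+s_2)\log^6n)$ to $O((s_1+s_2)\log^2n)$.

\end{document}
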